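\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GL}{\mathrm{GL}^+(2,\R)}

\title{Doubly Periodic Solutions of the Sinh-Gordon Equation, Harmonic Tori and Square-Tiled Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doubly periodic solutions of the elliptic sinh-Gordon equation and harmonic tori in $\mathbb{S}^2$ are described by spectral curves that obey transcendental period conditions. We solve these conditions, and determine all deformation classes, for the solutions of spectral genus three and four and for the harmonic tori of spectral genus two and three. The classes of solutions of genus three correspond to the rational numbers. Those of genus four correspond to the $\mathrm{SL}(2,\Z)$-orbits of primitive square-tiled surfaces in $\mathcal{H}(2)$ with a marked regular Weierstra{\ss} point. There are two classes with $n$ squares if $n=3$ or $n\ge4$ is even, and four if $n\ge5$ is odd. The classes of harmonic tori are listed explicitly. The main step is a monotonicity property of isoperiodic deformations, which follows from counting the preimages of a planar harmonic map.
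\end{abstract}

\section{Introduction}
Real solutions of
\begin{equation}\label{sinh}
\Delta u+2\sinh(2u)=0
\end{equation}
describe the harmonic maps $\C\to\mathbb{S}^2$ with constant non-zero Hopf differential. By the work of Pinkall and Sterling~\cite{PS}, Hitchin~\cite{Hi} and Bobenko~\cite{Bo}, the doubly periodic ones are given by a hyperelliptic spectral curve and a line bundle. Periodicity is a condition on the curve alone. Throughout this paper spectral curves are smooth.

We describe them by their branch points in the upper half plane $\HH$. A \emph{configuration} of genus $g$ consists of distinct points $\alpha_0,\dots,\alpha_g\in\HH$, the last $g$ of which are unordered. Its curve is
$$\Sigma:\quad y^2=q_0(\kappa)\cdots q_g(\kappa),\qquad q_j(\kappa)=(\kappa-\alpha_j)(\kappa-\bar\alpha_j),$$
with the involutions $\sigma(\kappa,y)=(\kappa,-y)$ and $\rho(\kappa,y)=(\bar\kappa,\bar y)$. The usual spectral parameter is $\lambda=(\kappa-\alpha_0)/(\kappa-\bar\alpha_0)$. The two points $\infty_\pm$ over $\kappa=\infty$ lie over the Sym point $\lambda=1$.

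Let $\cB$ be the space of meromorphic differentials $\Theta$ with $\sigma^\ast\Theta=-\Theta$ and $\rho^\ast\Theta=\bar\Theta$ that have real periods, at most double poles at $\alpha_0$ and $\bar\alpha_0$, and no other poles. Every principal part at $\alpha_0$ occurs exactly once, so $\cB$ is a real plane. We put
\begin{align*}
\cP^g&=\{\text{configurations for which $\cB$ has a basis with periods in }2\pi\Z\},\\
\cT^g&=\{\text{configurations for which some such basis also obeys }\textstyle\int_{\infty_-}^{\infty_+}\Theta\in2\pi\Z\}.
\end{align*}
Then $\cP^g$ consists of the spectral curves of doubly periodic solutions of~\eqref{sinh}, and $\cT^g$ of those of harmonic tori in $\mathbb{S}^2$ (see \cite{Hi} and \cite[Section~1.2]{HOS}). We call the path components of these sets \emph{deformation classes}. Along a path the lattice of periods is allowed to vary.

The problem is to find all elements of these sets and to decide which can be deformed into each other. For $g\le2$ every configuration lies in $\cP^g$. In arbitrary genus, solutions of such period conditions are known from existence and density theorems \cite{EKT,Ja,CS}. Global descriptions exist for equivariant tori, which have $g\le1$ \cite{KSS,CO}, and for constant mean curvature tori in $\R^3$ with $g=2$ \cite{CKKS}. Recently Hasse, Ogilvie and Schmidt~\cite{HOS} found discrete invariants of the deformation classes in $\cP^g$ and announced that they are complete for $g=2$. We solve the problem for $\cP^3$, $\cP^4$, $\cT^2$ and $\cT^3$. Higher genera are not treated.

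We do so by passing to flat surfaces. Flat structures were used for the period problem of minimal surfaces by Weber and Wolf~\cite{WW}, and for the Pell--Abel equation by Bogatyrev and Gendron~\cite{BG}. The map~\eqref{v} below is the hodograph form of the complex Burgers equation (compare~\cite{KO}). We apply to its variations the argument principle for harmonic maps~\cite{DHL}.\vspace{3mm}

\noindent{\bf Outline of the Paper.}
In Section~\ref{sec dual} we replace $\cB$ by its annihilator, which consists of explicit differentials. For $\cP^3$ and $\cT^2$ it is one-dimensional, and Section~\ref{sec one} reads off the deformation classes from a horizontal foliation (Theorems~\ref{P3} and~\ref{T2}). For $\cP^4$ and $\cT^3$ it is two-dimensional and defines a flat structure which is not conformal to $\Sigma$. Section~\ref{sec two} shows that the deformations preserving this structure have a monotonicity property. In Section~\ref{sec four} we deduce the correspondence between $\cP^4$ and square-tiled surfaces (Theorem~\ref{P4}). Section~\ref{sec tori} classifies $\cT^3$ (Theorem~\ref{T3}).

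\section{The Dual Period Conditions}\label{sec dual}
When dealing with $\cP^g$ we put $Z=\emptyset$ and $N=g$. When dealing with $\cT^g$ we put $Z=\{\infty_+,\infty_-\}$ and $N=g+1$. We assume $N\ge3$.

Let $X\subset\Sigma$ be the compact bordered surface over $\HH\cup\R\cup\{\infty\}$. For a closed 1-form on $X\setminus Z$ that vanishes along $\partial X$, a \emph{period} is its integral along a closed curve or along a path with both ends in $\partial X\setminus Z$. Doubling such curves with $\rho$ yields, over $\Q$, all anti-invariant cycles of $\Sigma\setminus Z$. We define
$$\phi=\frac{q_0}{y}=\sqrt{\frac{q_0}{q_1\cdots q_g}},\qquad
\cR=\{\Im(p\,\phi\,d\kappa)\mid p\in\R[\kappa],\ \deg p\le N-3\}.$$
When $\phi$ is regarded as a function on $\R$, we take the positive branch. The next lemma is a form of the familiar linearization on the Jacobian~\cite{Bo,EKT}.

\begin{lemma}\label{dual}
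A configuration belongs to $\cP^g$, respectively $\cT^g$, if and only if $\cR$ has a basis with rational periods. Along a path in $\cP^g$, respectively $\cT^g$, the space of period vectors of $\cR$ is constant.
\end{lemma}
\begin{proof}
Since $\rho$ reverses the orientation, the cup product pairs the invariant part $H^+$ of $H^1(\Sigma,Z;\R)$ perfectly with the anti-invariant part $H^-$ of $H^1(\Sigma\setminus Z;\R)$. Both have dimension $N$.

Consider the differentials $\omega=P\,d\kappa/y$ with $P\in\R[\kappa]$ and $\deg P<N$. They have at most simple poles on $Z$, with real residues. If $[\Im\omega]=0$, then $\omega$ is holomorphic with real periods and hence zero. So $\omega\mapsto[\Im\omega]$ is an isomorphism onto $H^-$.

For $\Theta\in\cB$ the form $\Im\Theta$ has a primitive which is odd under $\rho$ and therefore vanishes on $Z$. Thus $[\Theta]\in H^+$. The class $[\Re\omega]$ is invariant and pairs trivially with $[\Theta]$, so the reciprocity law gives
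$$[\Theta]\cup[\Im\omega]=\pm4\pi\,\Re\operatorname{Res}_{\alpha_0}\Big(\omega\int\Theta\Big).$$
This vanishes for all $\Theta\in\cB$ if and only if $\omega$ vanishes at $\alpha_0$, that is, if and only if $q_0$ divides $P$. Hence $\cR$ is the annihilator of $\cB$. A subspace is rational if and only if its annihilator is. The last statement holds because there are only countably many rational subspaces.
\end{proof}

\section{Flat Discs}\label{sec one}
In this section $N=3$, so $\cR$ is spanned by $\Im(\phi\,d\kappa)$. The quadratic differential $\phi^2d\kappa^2$ turns the closed upper half plane into a flat disc with horizontal boundary. It has the cone angle $3\pi$ at $\alpha_0$ and the cone angle $\pi$ at the \emph{poles} $\alpha_1,\dots,\alpha_g$. For $g=3$ the disc is compact. For $g=2$ it has at $\kappa=\infty$ an end, which is a horizontal half strip of width $\pi$.

Conversely, double such a flat disc along its boundary. The result is a real quadratic differential on $\mathbb{P}^1$ with the zeros and poles of some $\phi^2d\kappa^2$. So the flat discs up to scale correspond homeomorphically to the configurations up to $\mathrm{PSL}(2,\R)$ for $g=3$, and up to the maps $\kappa\mapsto a\kappa+b$ with $a>0$ for $g=2$. Both groups are connected.

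Suppose that the periods of $\Im(\phi\,d\kappa)$ are commensurable. Then the horizontal leaves lie in the level sets of a circle-valued function on $X\setminus Z$, and none of them is recurrent. Hence the \emph{critical graph}, formed by the leaves which end in cone points, cuts the disc into flat cylinders and infinite strips~\cite{St}.

\begin{lemma}\label{persist}
Along a path in $\cP^3$ or $\cT^2$ the type of this decomposition and the ratios of the heights of its cylinders and strips are constant.
\end{lemma}
\begin{proof}
By Lemma~\ref{dual} we may rescale so that the periods are constant. A saddle connection persists under small deformations. It lifts to a closed curve in $X$, so its vertical extent is half a period, and it stays horizontal. Leaves running into the end persist as well. Hence the critical graph is locally constant. The heights vary continuously and are determined by the periods.
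\end{proof}

Let $g=3$. The critical graph has one trivalent and three univalent vertices, and all its faces are cylinders. We denote by $L$ and $h$ the circumference and the height of the \emph{outer} cylinder, which touches the boundary. There are three possibilities.
\begin{itemize}
\item[$(0)$] The graph is a tripod, and there is no other cylinder.
\item[$(\pm)$] The graph has a loop at $\alpha_0$, an edge from $\alpha_0$ to a pole, and a segment joining the two other poles. The segment lies inside the loop and is surrounded by a second cylinder, of circumference $L'$ and height $h'$. The edge lies outside the loop in case $(+)$, where $L>L'$, and inside in case $(-)$, where $L<L'$.
\end{itemize}
We put $r=0$ in case $(0)$ and $r=\pm h'/h$ in case $(\pm)$.

\begin{theorem}\label{P3}
The number $r$ defines a bijection from the deformation classes of $\cP^3$ onto~$\Q$.
\end{theorem}
\begin{proof}
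Put $h'=0$ in case $(0)$. All periods lie in $\Z h+\Z h'$, and $2h$ and $2(h+h')$ are periods. By Lemma~\ref{dual} a disc of one of the three types lies in $\cP^3$ if and only if $r\in\Q$. By Lemma~\ref{persist}, $r$ is constant on deformation classes.

Fix $r$ and $h=1$. In case $(0)$ the discs are glued from three arbitrary positive edge lengths. In case $(\pm)$ they are glued from arbitrary positive lengths of the loop and the edge, and an arbitrary twist of the inner cylinder. These parameter spaces are non-empty and connected.
\end{proof}

\begin{theorem}\label{T2}
The deformation classes of $\cT^2$ are the following, where $e$ is the number of horizontal leaves from $\alpha_0$ to the end.
\begin{enumerate}
\item $e=3$: one class for each ratio $h_0:h_1:h_2$ of three positive integers.
\item $e=2$: two classes for each ratio $h_0:h_1$ of two positive integers.
\item $e=1$: one class for each ratio $h_0:h_1$ of two positive integers, and one further class.
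\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Gamma$ be the component of the critical graph that contains $\alpha_0$. In each face of $\Gamma$ there is one strip or cylinder adjacent to $\Gamma$. Its other side is the boundary line of the disc, or a ray from a pole to the end, or a segment between the two poles. Let $h_0$ be the height of the strip along the boundary. Since this strip is infinite, $e\ge1$.

For $e=3$ there are three faces, and two of them contain a ray. The disc is determined by the three heights, in their cyclic order, and by the horizontal positions of the two poles.

For $e=2$ the third leaf from $\alpha_0$ ends in a pole. There are two faces, one of which contains a ray, and this third leaf may lie in either of them. Besides the two heights, the parameters are its length and the horizontal position of the other pole.

For $e=1$ the two other leaves may form a loop, which encloses a cylinder of height $h_1$. The remaining parameters are then its circumference and its twist. Otherwise these leaves end in the two poles, there is only one strip, and the parameters are their lengths.

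In each case the heights span the periods over $\Q$, and the remaining parameters vary freely in a connected set. Lemmas~\ref{dual} and~\ref{persist} finish the proof.
\end{proof}

\section{Monotone Deformations}\label{sec two}
From now on $N=4$. Let $\cA_4$ be the 11-dimensional manifold of functions $\phi=c\sqrt{q_0/(q_1\cdots q_4)}$ with $c>0$, for which $Z=\emptyset$. Let $\cA_3$ be the 8-dimensional manifold of functions $\phi=\sqrt{q_0/(q_1q_2q_3)}$, for which $Z=\{\infty_\pm\}$. In both cases $\cR$ is spanned by the components of $dv$, where
\begin{equation}\label{v}
v=(v_1,v_2)=\Im\int(\kappa,1)\,\phi\,d\kappa .
\end{equation}
Writing $\phi\,d\kappa=d\xi+i\,dv_2$ we have
\begin{equation}\label{jac}
dv_1=\Im\kappa\;d\xi+\Re\kappa\;dv_2,\qquad dv_1\wedge dv_2=\Im\kappa\;d\xi\wedge dv_2 .
\end{equation}

For $\kappa_0\in\HH$ the map $w\mapsto\Im((\kappa_0,1)w)$ is an orientation preserving isomorphism $\C\to\R^2$. Hence a map of the form~\eqref{v} has local degree $k+1$ at an interior zero of order $k\ge0$ of the differential. In particular, $v$ is a local diffeomorphism in the interior of $X$ away from $\alpha_0$. It defines there a translation structure, which has the cone angle $6\pi$ at $\alpha_0$.

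We call a tangent vector $\dot\phi$ of $\cA_g$ \emph{isoperiodic} if it leaves all periods of $dv$ stationary. For both values of $g$ every tangent vector satisfies $\dot\phi=O(\kappa^{-3})$ at infinity. We count the zeros of $\dot\phi$ on $\R\cup\{\infty\}$ with multiplicity, where the order at $\infty$ is that of $\kappa^3\dot\phi$.

\begin{lemma}\label{key}
Let $\dot\phi\ne0$ be isoperiodic, with $m$ zeros on $\R\cup\{\infty\}$. Then $m\le g-2$. If $\dot\alpha_0=0$, then $m\le g-4$.
\end{lemma}
\begin{proof}
The differentials $\dot\phi\,d\kappa$ and $\kappa\dot\phi\,d\kappa$ are odd under $\sigma$. They are holomorphic on $X$, except for double poles without residue at those $\alpha_j$, $j\ge1$, with $\dot\alpha_j\ne0$. Their imaginary parts have no periods. Therefore
$$D=\Im\int(\kappa,1)\,\dot\phi\,d\kappa$$
can be chosen single valued and zero on all of $\partial X$. Then $D$ is odd, and $D(\alpha_0)=0$.

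Collapse each boundary circle of $X$ to a point. Now $D$ is a continuous map from a closed oriented surface to $\R^2\cup\{\infty\}$. It has positive local degree at every interior point of $X$, and local degree one at each of its at most $g$ poles. So its degree is at most $g$, and every non-zero value has at most $g$ preimages.

Fix $x\in\R$. The preimage of the line $\R\,(x,1)$ is the zero set of the harmonic function
$$D_1-xD_2=\Im\int(\kappa-x)\,\dot\phi\,d\kappa .$$
The differential on the right has $2(m+1)$ zeros on $\partial X$. From a boundary zero of order $k$ there emanate $k$ nodal arcs into the interior. From $\alpha_0$ there emanate $2d$ further arcs, where $d-1$ is the order of $\dot\phi\,d\kappa$ at $\alpha_0$. We have $d\ge1$, and $d\ge3$ if $\dot\alpha_0=0$.

Short initial pieces of these arcs are disjoint apart from their initial points. On each of them $D$ starts at $0$ and is not constant. Hence for small $\delta>0$ the two points $\pm\delta(x,1)$ have together at least $2(m+1)+2d$ preimages. This gives $m+1+d\le g$.
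\end{proof}

\begin{corollary}\label{mono}
\begin{enumerate}
\item On $\cA_4$ the periods of $dv$ and the point $\alpha_0$ form a submersion. Its level sets are curves along which $\phi|_\R$ is pointwise strictly monotone.
\item On $\cA_3$ the periods of $dv$ and the point $\alpha_0$ are local coordinates. The level sets of the periods are surfaces, and they carry a smooth vector field with $\dot\phi<0$ on $\R$.
\end{enumerate}
\end{corollary}
\begin{proof}
1. There are eight real periods, so the kernel of the derivative has dimension at least $11-8-2=1$. By Lemma~\ref{key} its non-zero elements have no zero on $\R$. Hence the dimension is one.

2. Here the period along a small half circle around $\infty_+$ is the constant $\pm(\pi,0)$, and six real periods remain. By Lemma~\ref{key} an isoperiodic $\dot\phi$ with $\dot\alpha_0=0$ vanishes. This proves the first claim. The condition $\dot\phi=O(\kappa^{-4})$ is one linear equation on the plane of isoperiodic vectors. Its non-zero solutions have no zero on $\R$, because $m\le1$. So they form a line, which is oriented by the sign of $\dot\phi$.
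\end{proof}

We shall follow these monotone deformations to their ends. The next lemma excludes collisions on the way. Lengths and areas on $\HH$ refer to the flat metric $|dv|$.

\begin{lemma}\label{collide}
Consider a sequence in $\cA_g$ whose branch points converge in $\HH$, and for which $c$ has a positive limit if $g=4$. Assume that the areas are bounded, and that the simple closed curves which enclose two or three branch points have lengths bounded away from zero. Then the limits of the branch points are distinct.
\end{lemma}
\begin{proof}
By~\eqref{jac} and Fatou's lemma the limit of $\Im\kappa\,|\phi|^2$ is integrable. So two poles cannot collide away from the limit of $\alpha_0$, and at most two poles can tend to this point. If one or two do, then the length of the circle of radius $\delta$ around it is $O(\sqrt\delta)$ in the limit. This contradicts the assumption.
\end{proof}

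\section{Spectral Genus Four}\label{sec four}
Let $\cM$ be the space of pairs $(S,o)$, where $S\in\mathcal{H}(2)$ is a translation surface of genus two with a single cone point, and $o$ is one of its five other Weierstra{\ss} points. The absolute periods are local coordinates on $\cM$, and $\GL$ acts on $\cM$ (see~\cite{Zo}).

The quotient of $S$ by its hyperelliptic involution has a unique coordinate $\mu$ with $\mu(o)=\infty$ in which the square of the holomorphic 1-form of $S$ reads
\begin{equation}\label{eta0}
\eta_0^2=\frac{\mu\,d\mu^2}{\prod_{j=1}^4(\mu-b_j)} .
\end{equation}
This identifies $\cM$ with the space of four-element subsets $b\subset\C\setminus\{0\}$.

The group $\GL$ also acts on $\cA_4$. A matrix $M$ acts on $\kappa$ by the M\"obius transformation $\tilde\kappa=M\kappa$, and on $\phi$ by $(\tilde\kappa,1)^T\tilde\phi\,d\tilde\kappa=M(\kappa,1)^T\phi\,d\kappa$. This replaces $v$ by $Mv$. So we may assume $\alpha_0=i$.

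Put $\beta_j=\lambda(\alpha_j)$ and $\eta=\frac{1}{2i}(\kappa+i)\phi\,d\kappa$. Then
\begin{equation}\label{disc}
dv_1+i\,dv_2=\eta+\overline{\lambda\eta},\qquad
\eta^2=\frac{\epsilon\,\lambda\,d\lambda^2}{\prod_{j=1}^4(\lambda-\beta_j)(1-\bar\beta_j\lambda)}
\end{equation}
with some $\epsilon>0$. The surface $X$ has genus two and connected boundary. The map $v$ is constant along $\partial X$, and its radial derivative there is $2\sqrt\epsilon\,\lambda^{-1/2}/\prod|\lambda-\beta_j|$. The argument of this derivative is strictly monotone and turns once around. So $v$ maps a collar of $\partial X$ diffeomorphically onto a punctured neighborhood of a point. Collapsing $\partial X$ to a point $o$, we obtain a closed translation surface $S$. Its hyperelliptic involution is $\sigma$, which fixes $o$. This defines an equivariant map
$$\Phi:\cA_4\to\cM,\qquad\phi\mapsto(S,o).$$

The substitution $\lambda=\epsilon\mu$, $\beta_j=\epsilon b_j$ turns~\eqref{disc} into
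\begin{equation}\label{blow}
dv_1+i\,dv_2=\eta+\epsilon\,\overline{\mu\eta},\qquad
\eta^2=\frac{\mu\,d\mu^2}{\prod_{j=1}^4(\mu-b_j)(1-\epsilon^2\bar b_j\mu)},\qquad|\mu|<\frac1\epsilon .
\end{equation}
For $\epsilon=0$ this is~\eqref{eta0}. For a suitable $R$, the surface $S$ consists of the part over $|\mu|\le R$ and of the plane domain bounded by the embedded image of $|\mu|=R$. Both pieces depend continuously on $(b,\epsilon)$. Hence $\Phi$ is continuous, and it extends continuously to $\epsilon=0$ as the identity of $\cM$. The periods are real analytic in $(b,\epsilon)$, also at $\epsilon=0$.

\begin{lemma}\label{fibre}
For every $(S,o)\in\cM$ and $\alpha\in\HH$ the set $\{\phi\in\cA_4\mid\Phi(\phi)=(S,o),\ \alpha_0=\alpha\}$ is a non-empty connected curve.
\end{lemma}
\begin{proof}
We may assume $\alpha=i$. Let $b^0$ represent $(S,o)$. By the implicit function theorem the set in question is, near $(b,\epsilon)=(b^0,0)$, a single arc $\epsilon\mapsto(b(\epsilon),\epsilon)$. We show that every component ends in this arc.

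By Corollary~\ref{mono} a component is a closed one-dimensional submanifold, and it is not a circle. We follow it in the direction in which $\phi|_\R$ decreases, and choose any sequence tending to that end. It suffices to find a subsequence along which $(b,\epsilon)\to(b^0,0)$. The monotonicity gives a constant $C$ with
\begin{equation}\label{bound}
\epsilon\le C\prod_{j=1}^4|\lambda-\beta_j|^2\qquad\text{for all }|\lambda|=1 .
\end{equation}
So we may assume that $\epsilon$ and the $\beta_j$ converge.

\emph{Step 1: $\epsilon\to0$.} Otherwise~\eqref{bound} keeps the $\beta_j$ away from the unit circle. The flat sphere $S/\sigma$ is fixed. A curve which encloses two or three of its six cone points cannot be arbitrarily short. By Lemma~\ref{collide} the sequence converges in $\cA_4$. This is impossible at the end of a closed submanifold.

\emph{Step 2: all $\beta_j\to0$.} Suppose that some $\beta_j$ has a non-zero limit. Choose a chord of the closed unit disc which separates this limit from $0$ and avoids all the limits. By~\eqref{disc} and Step~1 its image in $S/\sigma$ is a loop through $o$ whose length tends to zero. This loop separates the cone points $\alpha_0$ and $\alpha_j$. But eventually it lies in a small disc around $o$, whose complement is connected and contains both points. This is a contradiction.

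\emph{Step 3: $b\to b^0$.} Put $\delta=\max|\beta_j|$. The identification of the quotient surface with $S/\sigma$ gives a homeomorphism $f$ from the open unit disc onto the $\mu$-plane of~\eqref{eta0}. After numbering the points we have $f(0)=0$ and $f(\beta_j)=b^0_j$. By~\eqref{disc} its Beltrami coefficient has modulus $|\lambda|$.

The maps $\zeta\mapsto f(\delta\zeta)$ are therefore 3-quasiconformal embeddings of $\{|\zeta|<\frac1{2\delta}\}$ into $\C$. They fix $0$ and send some point of the unit circle into $b^0$. By compactness~\cite{LV} a subsequence converges locally uniformly to an embedding of $\C$ into $\C$. The limit is conformal, so it equals $\zeta\mapsto\zeta/s$ for some $s\ne0$. In particular $\beta_j/\delta\to s\,b_j^0$.

Now~\eqref{disc} shows that in the coordinate $\zeta$
$$\frac{\delta}{\epsilon}\,\eta^2\longrightarrow\frac{\zeta\,d\zeta^2}{\prod(\zeta-sb^0_j)}=\frac{\eta_0^2}{s}.$$
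On the other hand, the periods of $dv_1+i\,dv_2$ are those of $\eta_0$. Hence $\delta/\epsilon\to1/s$, and $b_j=\beta_j/\epsilon\to b_j^0$.
\end{proof}

A surface $S\in\mathcal{H}(2)$ is a \emph{primitive square-tiled surface} if its periods generate $\Z^2$. Its area $n$ is the number of squares. We quote two results on these surfaces.
\begin{enumerate}
\item[(A)] They exist exactly for $n\ge3$. They form one $\mathrm{SL}(2,\Z)$-orbit if $n=3$ or $n$ is even, and two orbits if $n\ge5$ is odd (Hubert and Leli\`evre~\cite{HL} for prime $n$, McMullen~\cite{Mc} in general).
\item[(B)] The affine group of $S$ permutes the five regular Weierstra{\ss} points by a dihedral group. Its order is 8 if $n$ is even and 12 if $n$ is odd (Guti\'errez-Romo and Pardo~\cite{GP}, for the discriminant $n^2$).
\end{enumerate}

\begin{theorem}\label{P4}
A configuration lies in $\cP^4$ if and only if its surface $S$ is affinely equivalent to a primitive square-tiled surface. The map $\Phi$ induces a bijection from the deformation classes of $\cP^4$ onto the $\mathrm{SL}(2,\Z)$-orbits of pairs $(S,o)\in\cM$ with $S$ primitive square-tiled. The number of classes with $n$ squares is
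$$\begin{cases}0&\text{for }n\le2,\\2&\text{for $n=3$ and for even }n\ge4,\\4&\text{for odd }n\ge5.\end{cases}$$
\end{theorem}
\begin{proof}
The plane $\cR$ is rational if and only if the periods of $dv$ generate a lattice in $\R^2$. So the first statement follows from Lemma~\ref{dual}. The $\GL$-orbit of such a pair $(S,o)$ contains exactly one $\mathrm{SL}(2,\Z)$-orbit of primitive square-tiled pairs.

Along a path $\phi_t$ in $\cP^4$ the periods of $dv$ change by a continuous family $M_t\in\GL$ with $M_0=1$, again by Lemma~\ref{dual}. The path $M_t^{-1}\Phi(\phi_t)$ has constant periods and is therefore constant. So the orbit depends only on the deformation class.

By Corollary~\ref{mono} and Lemma~\ref{fibre}, $\alpha_0$ is a submersion from each fibre of $\Phi$ onto $\HH$ with connected fibres. Hence the fibres of $\Phi$ are non-empty and path connected. Since $\GL$ is connected, the same holds for the preimage of each orbit. This proves the bijection.

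A subgroup of order 8 of the symmetric group on five letters has orbits of lengths 4 and 1. A dihedral subgroup of order 12 is not transitive and contains an element of order 6, so its orbits have lengths 3 and 2. By (B), every orbit in (A) thus gives exactly two orbits of pairs.
\end{proof}

\section{Harmonic Tori of Spectral Genus Three}\label{sec tori}
Since $\cT^3\subset\cP^3$, the invariant $r\in\Q$ of Theorem~\ref{P3} is defined on $\cT^3$. By a dilation of $\kappa$ we normalize the outer height to $h=1$. Let $\cA_{3,r}\subset\cA_3$ be the set of configurations in $\cP^3$ with invariant $r$ and $h=1$. Locally it is cut out by fixing the periods of $dv_2$.

Let $\cC_r$ be the space of flat discs with invariant $r$, outer height $1$, boundary length $\pi$ and a marked boundary point. It is a connected orientable 3-manifold. Its coordinates are the edge lengths of the critical graph and the twists of the cylinders, the outer twist being measured at the marked point. The twists range over a compact set.

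To $\phi\in\cA_{3,r}$ we attach two elements of $\cC_r$. The first one, $F(\phi)$, is the disc of Section~\ref{sec one} with the marked point $\kappa=\infty$, stretched horizontally by the factor $\pi/L$. Here $L=\int_\R\phi\,d\kappa$. By that section
\begin{equation}\label{homeo}
(F,\pi/L,\Re\alpha_0):\cA_{3,r}\to\cC_r\times\R_+\times\R
\end{equation}
is a homeomorphism.

The second one, $G(\phi)$, is the completion of $\HH$ with respect to the flat structure $\pm v$. By~\eqref{jac} it has the same horizontal leaves and the same heights as $F(\phi)$. Since $\kappa\phi\sim1/\kappa$ at infinity, its outer cylinder has circumference $\pi$. The map $v$ is constant along $\R$, and we mark the corresponding boundary point.

The translations of $\kappa$ act on $G$ by horizontal shears. The coordinates of $G$ are given by the periods of $dv_1$. So by Corollary~\ref{mono} the map $(G,\alpha_0):\cA_{3,r}\to\cC_r\times\HH$ is a local homeomorphism.

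\begin{lemma}\label{fibre3}
Every fibre $U$ of $G:\cA_{3,r}\to\cC_r$ is non-empty and connected.
\end{lemma}
\begin{proof}
\emph{Step 1: estimates.} The outer cylinder has modulus $1/L$. Its complement in $\HH$ is a continuum which contains the critical graph. By Gr\"otzsch's theorem~\cite{LV} its hyperbolic diameter is bounded for $L\le L_0$ and tends to zero with $L$. Consequently the quantities
\begin{equation}\label{ratios}
q_0\phi\ \text{ on }\R,\qquad \frac{L\,\Im\alpha_0}{\pi},\qquad\frac{\Im\kappa}{\Im\alpha_0}\ \text{ on the critical graph}
\end{equation}
lie between positive constants for $L\le L_0$, and they tend uniformly to one as $L\to0$.

Moreover, $\alpha_0:U\cap\{L\le L_0\}\to\HH$ is proper. Indeed, if $\alpha_0$ converges along a sequence, then all branch points converge in $\HH$ along a subsequence. Since $G$ is fixed, Lemma~\ref{collide} shows that the limits are distinct. The periods of $dv_2$ lie in the discrete group $\Z+\Z r$ and are eventually constant. As in Lemma~\ref{persist}, the limit lies in $\cA_{3,r}$, and hence in $U$.

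\emph{Step 2: on every component of $U$, $L$ becomes arbitrarily small.} Follow a maximal integral curve of the vector field in Corollary~\ref{mono}. Since $L$ has negative derivative along the field, the curve leaves every compact subset of $U$. By Step~1, $\alpha_0$ leaves every compact subset of $\HH$.

Along the curve $\phi(x)\le C/(1+x^2)$ for $x\in\R$, by monotonicity. At $x=\Re\alpha_0$ this and~\eqref{ratios} give
$$1+(\Re\alpha_0)^2\le C'(\Im\alpha_0)^2 .$$
Hence $\Im\alpha_0\to\infty$, and $L\to0$ by~\eqref{ratios}.

\emph{Step 3: a covering.} For large $Y$ consider $U_Y=U\cap\{L\le1,\ \Im\alpha_0>Y\}$. By~\eqref{ratios} we have $L<1$ on this set, so it is open in $U$. By Step~1, $\alpha_0$ is a proper local homeomorphism from $U_Y$ to the half plane $\{\Im\alpha_0>Y\}$. It is thus a finite covering, possibly empty. By Step~2 every component of $U$ meets $U_Y$. It remains to show that there is exactly one sheet.

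\emph{Step 4: the number of sheets.} Restrict to $\Re\alpha_0=0$ and use~\eqref{homeo}. Then $\Psi=(G,\Im\alpha_0)$ becomes a local homeomorphism of the connected oriented manifold $\cC_r\times\R_+$ to itself. All its local degrees therefore have the same sign.

We deform $\Psi$ into the identity. For $s\in[0,1]$ replace $G$ by the flat structure
$$\pm\big((1-s)v_1+s\tfrac{\pi}{L}\xi,\ v_2\big),$$
marked at the image of $\kappa=0$, and replace $\Im\alpha_0$ by $(1-s)\Im\alpha_0+s\pi/L$. Afterwards slide the marked point along the positive real axis to $\kappa=\infty$.

By~\eqref{jac} and~\eqref{ratios}, every map in this homotopy multiplies the edge lengths and the last coordinate by factors that lie between positive constants on $\{L\le1\}$. Let $G_0$ be the value of $G$ on $U$, and let $Y'>Y$ be large. Then the preimages of $(G_0,Y')$ in $\{L\le1\}$ stay in a compact subset of $\{L<1\}$ throughout the homotopy. So $\Psi$ has degree one over this point on $\{L<1\}$, and there is exactly one preimage.
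\end{proof}

We call a disc in $\cC_r$ \emph{rational} if, after a horizontal shear, all its edge lengths and twists belong to $\pi\Q$.

\begin{theorem}\label{T3}
An element $\phi\in\cA_{3,r}$ lies in $\cT^3$ if and only if $G(\phi)$ is rational. The map $G$ induces a bijection from the deformation classes of $\cT^3$ onto the shear orbits of rational discs in $\bigcup_{r\in\Q}\cC_r$. Explicitly, there is exactly one class for each of the following data.
\begin{enumerate}
\item $r=0$: a ratio of three positive integers, up to cyclic permutation. It is the ratio of the edge lengths of the tripod in $G$.
\item $r\ne0$: an element of $\Q_+\times(\Q_+\setminus\{1\})\times\Q/\Z$. Its entries are the ratio of the heights and the ratio of the circumferences of the two cylinders of $G$, and the pair of twists modulo shears.
\end{enumerate}
\end{theorem}
\begin{proof}
The periods of $dv_2$ are rational, and $(\pi,0)$ is a period of $dv$. So $\cR$ is rational if and only if $dv_1+b\,dv_2$ has periods in $\pi\Q$ for some $b\in\R$. Over $\Q$ these periods are spanned by the edge lengths and twists of the sheared disc. With Lemma~\ref{dual} this proves the first statement.

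Along a path in $\cT^3$ the number $r$ is constant, and the periods of $dv$ change by linear maps. These maps fix $(\pi,0)$ and preserve the heights, so they are shears. Hence the shear orbit of $G$ is constant. Conversely, by Lemma~\ref{fibre3} the preimage of every shear orbit is non-empty and path connected.

For $r=0$ a shear removes the only twist. For $r\ne0$ the ratio of the circumferences determines the sign of $r$. If both ratios are rational, the shear orbits in the torus of twists are the cosets of a circle subgroup. The cosets which contain torsion points form the torsion subgroup $\Q/\Z$ of the quotient circle.
\end{proof}

\begin{remark}
Take the double cover of a rational disc branched at its four cone points, and glue the two boundary circles so that the marked points match. Up to an affine map the result is a square-tiled pair $(S,o)\in\cM$, together with a regular closed geodesic through $o$. So Theorem~\ref{T3} has the same form as Theorem~\ref{P4}, and the Sym point of the harmonic torus appears as the choice of this geodesic.
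\end{remark}

\end{document}
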